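\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mean}{\mathfrak{M}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}

\title{SubFinsler structures can satisfy Riemannian Brunn--Minkowski inequalities}
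\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-commutative subFinsler Carnot group that satisfies the Brunn--Minkowski inequality $\BM(0,N)$ for a finite $N$. This group is purely unrectifiable and satisfies no curvature-dimension condition. More generally, every essentially non-branching $\MCP(0,N_0)$ space satisfies $\BM(0,N)$ after multiplication by a suitable finite dimensional normed space. One step of the proof resembles a converse to the construction by geodesic inversion with which Juillet disproved the inequality for subRiemannian structures.
\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C17, 53C23, 52A40, 28A75

\section{Statement of the results}

In this paper a metric measure space $(X,\d,\mu)$ is a proper geodesic space with a Radon measure of full support. For $t\in[0,1]$, the \emph{mid set} of ratio $t$ from $A$ to $B$ is
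\[
\M^t(A,B)=\{m:\ \exists (a,b)\in A\times B,\ \d(a,m)=t\d(a,b),\ \d(m,b)=(1-t)\d(a,b)\}.
\]
The space satisfies the Brunn--Minkowski inequality $\BM(0,N)$ of Sturm \cite{St} if
\[
\mu(\M^t(A,B))^{1/N}\geq (1-t)\mu(A)^{1/N}+t\mu(B)^{1/N}
\]
for all non-empty Borel sets $A,B$ and all $t\in[0,1]$. This inequality implies its variants $\BM(K,N)$ for $K<0$. It is a consequence of the curvature-dimension condition $\CD(0,N)$ of Lott, Sturm and Villani \cite{LV,St}.

Juillet proved that no inequality $\BM(K,N)$ holds on a strictly subRiemannian structure \cite{Ju09,Ju21}. Magnabosco and Rossi adapted his argument to subFinsler structures with a smooth strongly convex norm \cite{MR23}. For arbitrary norms, the known results concern the stronger condition $\CD(K,N)$. It fails on the Heisenberg group \cite{BMRT} and, by a very recent theorem \cite{MR26}, on every non-commutative subFinsler Carnot group. These works leave open whether the Brunn--Minkowski inequality itself forces a Carnot group to be commutative, and with it whether this inequality forces any rectifiability.

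We answer both questions in the negative. If $E$ is a finite dimensional normed space, we write $X\times_1E$ for the product equipped with the distance $\d(a,b)+\|x-y\|$ and with the product of $\mu$ and the Lebesgue measure. The measure contraction property $\MCP(0,N_0)$ and essential non-branching are only used through Proposition \ref{pro:needles}. We refer to \cite{Mil} for their definitions.

\begin{them}\label{thm:main}
For every $N_0>1$ there exist a finite dimensional normed space $E$, whose unit ball is a polytope, and a number $N<\infty$ with the following property. For every essentially non-branching $\MCP(0,N_0)$ space $X$, the space $X\times_1E$ satisfies $\BM(0,N)$.
\end{them}

We point out two features of this statement.
\begin{itemize}
\item The inequality is the exact one. It has no multiplicative constant and no modified distortion coefficient, and there is no restriction on the sets or on the ratio.
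\item The space $E$ is an $\ell^1$ sum of copies of $\ell^\infty_3$ and of one space $\ell^\infty_k$. Its dimension is very large and we do not optimize it. Proposition \ref{pro:nec} gives a lower bound.
\end{itemize}

The subRiemannian Heisenberg group $\mathbb H$ is non-branching and satisfies $\MCP(0,5)$ \cite{Ju09}. The product $\mathbb H\times_1E$ is a subFinsler Carnot group of step two. Its first layer is $\R^2\oplus E$ with the norm $|v|+\|x\|$. This leads to the following consequence.

\begin{cor}\label{cor:main}
There exists a non-commutative subFinsler Carnot group that, with its Haar measure, satisfies $\BM(0,N)$ for some $N<\infty$. It is purely unrectifiable and does not satisfy $\CD(K,N')$ for any $K\in\R$ and $N'\in\,]1,\infty]$.
\end{cor}

One step of our proof can be compared with the method of \cite{Ju10,Ju21}. There the mid set is made small by taking for $A$ the image of $B$ under the \emph{geodesic inverse} about a point $m$. We prove a converse: if $t$ is small and the mid set is not much larger than $A$, then $A$ is almost stable under the operation that consists in taking a mid point and applying the geodesic inverse about it. For the norm that we choose, iterating this operation carries points far away. Hence $A$ has to be large.

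Section \ref{sec:prel} recalls the needle decomposition and proves two elementary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:conseq} we deduce Corollary \ref{cor:main} and compare our results with the literature.

\section{Needles and intervals}\label{sec:prel}

Lebesgue measures are denoted by $|\cdot|$. We always take $0<t<1$ and set $\tau=t(1-t)$. If compact sets $A_i$ and $B_i$ decrease to $A$ and $B$, then the compact sets $\M^t(A_i,B_i)$ decrease to $\M^t(A,B)$. Together with inner regularity, this shows that it is enough to consider compact sets of positive measure.

\begin{defi}[Weights]
Let $p>0$. A \emph{$p$-weight} on a closed interval $I\subset\R$ is a continuous function $h\geq0$ such that
\begin{equation}\label{eq:weight}
h((1-\theta)s+\theta s')\geq(1-\theta)^ph(s)\qquad\text{for all }s,s'\in I,\ \theta\in[0,1].
\end{equation}
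\end{defi}

The next statement is the localization theorem of Cavalletti and Mondino \cite{CM17,CM20}, which extends work of Klartag \cite{Kl}.

\begin{pro}[{See Theorem 4.1 in \cite{Mil}}]\label{pro:needles}
Let $(X,\d,\mu)$ be an essentially non-branching $\MCP(0,N_0)$ space. Let $g$ be a bounded, compactly supported Borel function with $\int g\,\dd\mu=0$. There is a measurable set $\mathcal T$ such that $g=0$ almost everywhere outside $\mathcal T$, and a disintegration $\mu|_{\mathcal T}=\int\mu_\gamma\,\dd\mathfrak q(\gamma)$ with the following properties. For $\mathfrak q$-almost every $\gamma$, we have $\int g\,\dd\mu_\gamma=0$, and $\mu_\gamma$ is the image of $h\,\dd s$ by an isometric embedding $I\to X$, where $h$ is an $(N_0-1)$-weight on a closed interval $I$.
\end{pro}

For $u,v>0$ we write $\mean_N(u,v)=((1-t)u^{1/N}+tv^{1/N})^N$. With $\varphi(z)=\log(1-t+te^z)-tz$ we have
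\begin{equation}\label{eq:mean}
\mean_N(u,v)=u^{1-t}v^t\exp\big(N\varphi(\Delta/N)\big),\qquad \Delta=\log(v/u).
\end{equation}

\begin{lem}\label{lem:phi}
The function $\varphi$ is convex and non-negative. Moreover $\varphi(z)\geq\tau(|z|-1)$ for every $z$, and $\varphi(z)\leq\tau z^2$ for $|z|\leq1$.
\end{lem}
\begin{proof}
We have $\varphi(0)=\varphi'(0)=0$, and $\varphi''(z)=\tau e^z(1-t+te^z)^{-2}$ lies between $\tau e^{-|z|}$ and $\tau e^{|z|}$. It remains to integrate twice.
\end{proof}

In a normed space, $[x,y]$ denotes the metric interval $\{z:\|z-x\|+\|y-z\|=\|y-x\|\}$. The triangle inequality gives
\begin{equation}\label{eq:sub}
x+u\in[x,y]\quad\Longrightarrow\quad x+\theta'u\in[x+\theta u,y]\quad\text{for }0\leq\theta\leq\theta'\leq1.
\end{equation}
Our first building block is $V=\R^4/\R(1,1,1,1)$ with the quotient of the $\ell^1$ norm. Thus $\|\xi\|$ is the sum of the two largest coordinates of $\xi$ minus the sum of the two smallest. This space is isometric to $\ell^\infty_3$, and the basis vectors $e_1,\dots,e_4$ of $\R^4$ have norm one in it. We call \emph{roots} the linear forms $r_{ll'}(\xi)=\xi_l-\xi_{l'}$ for $l\neq l'$. There are six of them up to sign.

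Suppose that six \emph{widths} $W_{ll'}=W_{l'l}>0$ are given. We say that $\eta$ is \emph{separated} from $\xi$ if $|r_{ll'}(\xi-\eta)|\geq W_{ll'}/2$ for every root. A \emph{cell} is a non-empty Borel subset of $V$ on which each $r_{ll'}$ has oscillation at most $W_{ll'}/4$.

\begin{lem}\label{lem:moves}
Let $W$ be the largest width, assume that $w=W_{12}$ is the smallest, and let $G\geq1$. Let $\eta$ be separated from $\xi$.
\begin{itemize}
\item[(a)] One of the eight vectors $u=\pm(W/4)e_l$ satisfies $\xi+u\in[\xi,\eta]$.
\item[(b)] If $S$ is a cell containing $\xi$, then one of the five vectors
\[
\pm Gwe_1,\qquad u_l=-\frac{W_{1l}}{20G}\,e_l\quad(l=2,3,4),
\]
which we call $u$, satisfies $\xi'+u\in[\xi',\eta]$ for every $\xi'\in S$.
\end{itemize}
\end{lem}
\begin{proof}
Order the coordinates of $y=\xi-\eta$ as $y_{(1)}>y_{(2)}>y_{(3)}>y_{(4)}$. Call the indices of the first two \emph{high} and the other two \emph{low}. Put $g_l=y_l-y_{(3)}$ if $l$ is high and $g_l=y_{(2)}-y_l$ if $l$ is low. By separation, $g_l\geq w/2$. Decreasing a high coordinate, or increasing a low one, by $\lambda\leq g_l$ decreases $\|y\|$ by exactly $\lambda$. The corresponding displacement of $\xi$ therefore stays in $[\xi,\eta]$.

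The numbers $g_l$ of the two extreme coordinates have sum at least $y_{(1)}-y_{(4)}\geq W/2$. This proves (a).

If $\xi$ is replaced by $\xi'\in S$, the order of the coordinates does not change and each $g_l$ is divided by at most two. Hence (b) holds with $u=\pm Gwe_1$ if $g_1\geq2Gw$. Otherwise choose a high index $l\neq1$. Whether $1$ is high or low, $|y_1-y_{(3)}|\leq g_1$, so that
\[
W_{1l}/2\leq|y_l-y_1|\leq g_l+2Gw\leq5Gg_l .
\]
Then $g_l/2\geq W_{1l}/(20G)$ and (b) holds with $u=u_l$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We fix
\[
p=N_0-1,\qquad j=\lceil70p\rceil,\qquad n=1+3j,
\]
and let $V^j$ be the $\ell^1$ sum of $j$ copies of $V$. A \emph{strip} is a set $\Sigma=I\times V^j\subset\R^n$ with the norm $|s|+\|x\|$ and the measure $\mu=h(s)\,\dd s\,\dd x$, where $h$ is a $p$-weight. We write $s(a)$ for the first coordinate of $a$, and we also regard $h$ as a function on $\Sigma$. We first prove that strips satisfy a Brunn--Minkowski inequality up to a factor $e^{-C_1\tau}$. We then compensate for this factor with a space $\ell^\infty_k$.

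\paragraph{Almost invariance under the geodesic inverse}
Let $A,B\subset\Sigma$ be compact with $\mu(A)=1$ and $\mu(B)>0$, and put $M=\M^t(A,B)$. This set contains the points $(1-t)a+tb$. Fixing $b$ or $a$ and using \eqref{eq:weight}, we get
\begin{equation}\label{eq:mcp}
\mu(M)\geq(1-t)^{n+p}\mu(A),\qquad\mu(M)\geq t^{n+p}\mu(B).
\end{equation}
The geodesic inverse of ratio $t$ about $m$, along straight lines, is $\I_m(b)=(m-tb)/(1-t)$. We consider the probability density $f=h\mathbf 1_A$ on $\R^n$. For $b\in B$ we transport $\mu|_M$ by $m\mapsto\I_m(b)$, which up to a constant gives the density
\[
g_b(a)=(1-t)^{-p}\,(h\mathbf 1_M)((1-t)a+tb).
\]
By \eqref{eq:weight} we have $g_b\geq f$. If $\eps\geq(1-t)^{-n-p}\mu(M)-1$, then
\begin{equation}\label{eq:gb}
\int(g_b-f)\leq\eps .
\end{equation}
We measure the invariance of $f$ by $\delta_v(a)=(f(a)-f(a+v))_+$. This function vanishes outside $A$ and satisfies
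\begin{equation}\label{eq:tele}
\delta_{v+v'}(a)\leq\delta_v(a)+\delta_{v'}(a+v).
\end{equation}

\begin{lem}\label{lem:inv}
\begin{itemize}
\item[(i)] If $b,b'\in B$ and $v=\frac t{1-t}(b-b')$, then $\int\delta_v\leq\eps$.
\item[(ii)] Let $b=(s',y)\in B$, $u\in V^j$ and $v=(-\|u\|,u)$. Let $\Omega$ be the set of points $(s,x)$ such that $x+u\in[x,y]$ and $\|u\|\leq t(s'-s)$. Then $\int_\Omega\delta_v\leq\eps$.
\end{itemize}
\end{lem}
\begin{proof}
In case (i) we have $a+v=\I_m(b')$ for $m=(1-t)a+tb$. Hence $g_{b'}(a+v)=g_b(a)\geq f(a)$. It follows that $\delta_v(a)\leq(g_{b'}-f)(a+v)$, and we apply \eqref{eq:gb}.

In case (ii), let $a=(s,x)\in A\cap\Omega$ and $m=(1-t)(a+v)+tb$, so that $a+v=\I_m(b)$. The number $s(m)=s+t(s'-s)-(1-t)\|u\|$ lies between $s$ and $s+t(s'-s)$. Therefore $h(m)\geq(1-t)^ph(a)$ and
\begin{align*}
\d(a,m)&\leq t(s'-s)-(1-t)\|u\|+t\|y-x\|+(1-t)\|u\|=t\d(a,b),\\
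\d(m,b)&=(1-t)\big(s'-s+\|u\|+\|y-x-u\|\big)=(1-t)\d(a,b).
\end{align*}
So $m\in M$ and $g_b(a+v)\geq f(a)$. We conclude as before.
\end{proof}

\paragraph{Growth of the mid set for small ratios}
The next proposition is the main step. The difficult case is when $A$ is close to an end of $I$, where $h$ can be much smaller than it is on $B$.

\begin{pro}\label{pro:key}
There exist $q$ and $R_0\geq2$, depending only on $p$, with the following property. Let $A,B$ be compact subsets of a strip with $\mu(A)=1$, and let $R\geq R_0$ and $t\leq R^{-2}$. If $\mu(\M^t(A,B))\leq1+Rt$, then $\mu(B)\leq R^q$.
\end{pro}

\begin{proof}
The letter $C$ denotes constants depending only on $p$, and $R_0$ is taken large in terms of $p$. We may assume $\mu(B)>0$. We can use $\eps=2Rt\leq2/R$ in \eqref{eq:gb} and in Lemma \ref{lem:inv}. Let $\PP$ be the probability measure with density $f$.

Choose $b_0\in B$ maximizing $h$ on $B$. After restricting $I$ to a compact interval, reflecting and translating, we may assume that $\min I=0$ and that $\beta=s(b_0)$ satisfies $\PP(s\leq\beta)\geq1/2$. Note that $\mu(B)\leq h(\beta)|B|$. Choose $\alpha\in\,]0,\beta[$ with $\PP(s\leq\alpha)=1/4$, and set
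\[
Q=\min(\beta/\alpha,\,1/t).
\]

\emph{Step 1: two bounds on $f$.} By \eqref{eq:gb}, $f\geq g_{b_0}/2$ outside a set of probability at most $\eps$. By \eqref{eq:weight}, $h(\sigma)\geq(\sigma/\beta)^ph(\beta)$ for $0\leq\sigma\leq\beta$. Hence, outside this set,
\begin{equation}\label{eq:lower}
f(a)\geq\tfrac12\max(t,s(a)/\beta)^p\,h(\beta)\qquad\text{for }a\in A\text{ with }s(a)\leq\beta.
\end{equation}

Put $L=\lfloor1/(R^2t)\rfloor\geq1$ and $\rho=Lt/(1-t)$, so that $1/(2R^2)\leq\rho\leq1$. Lemma \ref{lem:inv}(i) and \eqref{eq:tele} give
\begin{equation}\label{eq:transl}
\int\delta_{\rho(b-b')}\leq L\eps\leq2/R\qquad\text{for all }b,b'\in B.
\end{equation}
Let $B'\subset B$ be compact with $|B'|>0$, and fix $b'\in B'$. We average \eqref{eq:transl} over $b\in B'$. For $a$ outside a set of probability at most $8/R$, we obtain $f(a+\rho(b-b'))\geq f(a)/2$ for at least half of the points $b\in B'$, in Lebesgue measure. For such $a$,
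\begin{equation}\label{eq:upper}
f(a)\,|B'|\leq CR^{2n}\,\PP\big(a+\rho(B'-b')\big).
\end{equation}

Take $B'=B$ and bound the last probability by one. Since $\PP(\alpha\leq s\leq\beta)\geq1/4$, \eqref{eq:lower} and \eqref{eq:upper} give $\mu(B)\leq CR^{2n}Q^p$. If $\PP(\beta/4\leq s\leq\beta)\geq1/8$, they even give $\mu(B)\leq CR^{2n}$. We choose $q=2n+70p+1$. It then remains to treat the case where
\begin{equation}\label{eq:case}
Q>(2R)^{70}\qquad\text{and}\qquad\PP(\alpha\leq s\leq\beta/4)\geq1/8 .
\end{equation}
In this case we put $D=\lfloor Q^{1/70}\rfloor\geq R$ and $G=D^{13}$.

\emph{Step 2: we have $s\geq\beta/2$ on $B$.} If $b\in B$ and $s(b)<\beta/2$, then $v=\rho(b-b_0)$ satisfies $s(v)<-\beta/(4R^2)\leq-\alpha$. Thus $f(a+v)=0$ whenever $s(a)\leq\alpha$, and $\int\delta_v\geq1/4$. This contradicts \eqref{eq:transl}.

\emph{Step 3: the density $f$ is spread out in each factor $V$.} Fix $i\in\{1,\dots,j\}$ and a compact set $B'\subset B$ with $|B'|>0$. We write $x=(\xi,\hat x)$, where $\xi\in V$ is the $i$-th component of $x\in V^j$. Let $\lambda$ be the law of this component for a point chosen uniformly in $B'$. It has a bounded density and compact support. We can therefore choose widths such that, for every root,
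\begin{equation}\label{eq:width}
\max_{c\in\R}\lambda(c\leq r_{ll'}\leq c+W_{ll'})=1/12 .
\end{equation}
For every $\xi$, the points separated from $\xi$ then have $\lambda$-measure at least $1/2$. After permuting the coordinates of $V$, we may assume that $w=W_{12}$ is the smallest width.

Let $F(x)=\int_{s\leq\beta/4}f(s,x)\,\dd s$, and let $\nu_{\hat x}$ be the measure on $V$ with density $F(\cdot,\hat x)$. For $l<l'$, the \emph{slabs} of the root $r_{ll'}$ are the level sets of $\lfloor4r_{ll'}/W_{ll'}\rfloor$. A slab is \emph{light} for $\hat x$ if its $\nu_{\hat x}$-measure is at most $D^{-2}\nu_{\hat x}(V)$. We claim that
\begin{equation}\label{eq:light}
\PP\big(s\leq\beta/4\text{ and none of the six slabs containing $\xi$ is light for }\hat x\big)\leq C/D .
\end{equation}

Say that $u\in V\setminus\{0\}$ is \emph{free} at $\xi$ if $\lambda\{\eta:\xi+u\in[\xi,\eta]\}\geq1/16$. We regard $u$ as a vector of the $i$-th factor and put $v=(-\|u\|,u)$. Suppose first that $\|u\|\leq t\beta/4$. By Step 2, $\|u\|\leq t(s(b)-s)$ for all $b\in B$ and $s\leq\beta/4$. Averaging Lemma \ref{lem:inv}(ii) over $b\in B'$, we see that the integral of $\delta_v$ on $\{s\leq\beta/4,\ u\text{ free at }\xi\}$ is at most $16\eps$. In general we cut $u$ into $\lceil4\|u\|/(t\beta)\rceil$ equal steps. If $u$ is free at $\xi$, each step is free at its starting point by \eqref{eq:sub}, and the steps decrease $s$. So \eqref{eq:tele} yields
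\begin{equation}\label{eq:free}
\int_{\{s\leq\beta/4,\ u\text{ free at }\xi\}}\delta_v\leq32R\,\big(t+4\|u\|/\beta\big).
\end{equation}

We deduce that all the widths are smaller than $8\alpha$. Otherwise, by Lemma \ref{lem:moves}(a) and \eqref{eq:sub}, one of the eight vectors $\pm2\alpha e_l$ is free at each $\xi$. For these vectors $f(a+v)=0$ when $s(a)\leq\alpha$. Summing \eqref{eq:free} over them gives $1/4\leq CR/Q$, against \eqref{eq:case}.

Let $\mathcal U$ consist of the vectors $u_2,u_3,u_4$ of Lemma \ref{lem:moves} and of the vectors $\pm we_1,\pm2we_1,\dots,\pm Gwe_1$. They all have norm at most $8G\alpha$. Define
\[
e(\hat x)=\sum_{u\in\mathcal U}\int_{\{u\text{ free at }\xi\}}\big(F(\xi,\hat x)-F(\xi+u,\hat x)\big)_+\,\dd\xi .
\]
Since $v$ decreases $s$, we have $F(x)-F(x+u)\leq\int_{s\leq\beta/4}\delta_v(s,x)\,\dd s$. Therefore \eqref{eq:free} gives
\begin{equation}\label{eq:err}
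\int e(\hat x)\,\dd\hat x\leq CRG^2/Q .
\end{equation}
If $u\in\mathcal U$ is free at every point of a cell $S$, then $\nu_{\hat x}(S+u)\geq\nu_{\hat x}(S)-e(\hat x)$. By Lemma \ref{lem:moves}(b), and because $\frac15\cdot\frac12\geq\frac1{16}$, one of the five vectors listed there is free at every point of $S$.

Start from a cell $S$ and translate it repeatedly by one of $u_2,u_3,u_4$ that is free on the whole current cell. Stop after $60G^2$ translations, or earlier if none of the three is available.
\begin{itemize}
\item If we stop earlier, at a cell $S'$, then one of $\pm Gwe_1$ is free on $S'$. With this sign, the $G$ sets $S'\pm we_1,\dots,S'\pm Gwe_1$ are each reached by one more free translation. They are disjoint, since $r_{12}$ has oscillation at most $w/4$ on $S'$.
\item Otherwise some $u_l$ has been used at least $20G^2$ times. The other two vectors do not change $r_{1l}$, and $20G$ uses of $u_l$ increase it by $W_{1l}$. Again we have met $G$ disjoint translates of $S$.
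\end{itemize}
In both cases there are $G$ disjoint sets of measure at least $\nu_{\hat x}(S)-60G^2e(\hat x)$. Hence every cell satisfies
\[
\nu_{\hat x}(S)\leq\nu_{\hat x}(V)/G+60G^2e(\hat x).
\]
For each root at most $D^2$ slabs are not light. The points $\xi$ that lie in no light slab are thus covered by $D^{12}$ cells. We integrate in $\hat x$ and use \eqref{eq:err}. The probability in \eqref{eq:light} is then at most $D^{12}(1/G+CRG^4/Q)$. This is at most $C/D$, because $G=D^{13}$, $R\leq D$ and $Q\geq D^{70}$.

\emph{Step 4: combining the factors.} Put $\Omega_0=A\cap\{\alpha\leq s\leq\beta/4\}$ and $B_0=B$. For $i=1,\dots,j$ successively, we apply Step 3 to the $i$-th factor with $B'=B_{i-1}$. By \eqref{eq:light} there is a root $r_i$ of this factor, with slabs of thickness $\omega_i$, such that
\[
\Omega_i=\{a\in\Omega_{i-1}:\text{ the slab of $r_i$ containing $a$ is light}\}
\]
satisfies $\PP(\Omega_i)\geq(\PP(\Omega_{i-1})-C/D)/6\geq7^{-i}/8$. By \eqref{eq:width} there is a compact set $B_i\subset B_{i-1}$ with $|B_i|\geq|B_{i-1}|/48$ on which $r_i$ has oscillation at most $\omega_i$.

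Give each $a\in\R^n$ the label $\ell(a)=(\lfloor r_i(a)/\omega_i\rfloor)_{i\leq j}\in\Z^j$. Let $\HH$ be the set of $z\in\Z^j$ such that $\PP(\|\ell-z\|_\infty\leq1)>3^jD^{-j}$. The sum of these probabilities over $\Z^j$ is $3^j$, so $\HH$ has fewer than $D^j$ elements. Write $\HH=\HH_1\cup\dots\cup\HH_j$ as in Lemma \ref{lem:peel} below. Once the components of $x$ other than the $i$-th are fixed, the points of $\Omega_j$ with label in $\HH_i$ lie in fewer than $D$ light slabs. Consequently
\[
\PP(\Omega_j\cap\{\ell\in\HH\})\leq j/D .
\]

For $R_0$ large, $2/R+8/R+j/D<7^{-j}/8$. There is thus a point $a\in\Omega_j$ with $\ell(a)\notin\HH$ that satisfies both \eqref{eq:lower} and \eqref{eq:upper} with $B'=B_j$. Since $\rho\leq1$, all the labels in $a+\rho(B_j-b')$ are at distance at most one from $\ell(a)$. We obtain
\[
\tfrac12Q^{-p}h(\beta)\,48^{-j}|B|\leq CR^{2n}\,3^jD^{-j}.
\]
Finally $Q^p\leq(2D)^{70p}\leq CD^j$, so that $\mu(B)\leq CR^{2n}\leq R^q$.
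\end{proof}

In the last step we used the following folklore relative of the Loomis--Whitney inequality.

\begin{lem}\label{lem:peel}
A set $\HH\subset\Z^j$ with fewer than $D^j$ elements is a union $\HH_1\cup\dots\cup\HH_j$, where every line parallel to the $i$-th axis meets $\HH_i$ in fewer than $D$ points.
\end{lem}
\begin{proof}
Suppose that every axis-parallel line meeting a non-empty set meets it in at least $D$ points. By induction on $j$, this set has at least $D^j$ elements. So if $\HH$ is not empty, some line, parallel to the $i$-th axis say, meets it in at least one and fewer than $D$ points. Move these points to $\HH_i$ and repeat with the remaining set. No line is selected twice.
\end{proof}

\begin{cor}\label{cor:loss}
There exist $N_1\geq n$ and $C_1>0$, depending only on $p$, such that compact sets of positive measure in a strip satisfy
\[
\mu(\M^t(A,B))\geq e^{-C_1\tau}\,\mean_{N_1}(\mu(A),\mu(B)).
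\]
\end{cor}
\begin{proof}
By symmetry and homogeneity we may assume $t\leq1/2$ and $\mu(A)=1$. Fix $N_1>\max(2q,16(n+p))$ and $L_0=\max(R_0,2N_1)$. Write $\mu(B)=L^{N_1}$, so that the mean is at most $(1+tL)^{N_1}$.

If $L\leq L_0$, the mean is at most $e^{N_1L_0t}$, while $\mu(M)\geq e^{-2(n+p)t}$ by \eqref{eq:mcp}. Since $t\leq2\tau$, the result holds with $C_1=4(n+p)+2N_1L_0$.

If $L>L_0$ and $tL^4\leq1$, we apply Proposition \ref{pro:key} with $R=L^2$. As $\mu(B)>R^q$ and $N_1tL\leq1$, we get
\[
\mu(M)>1+L^2t\geq1+2N_1tL\geq e^{N_1tL}\geq(1+tL)^{N_1}.
\]

If $L>L_0$ and $tL^4>1$, then $z=t+1/L$ satisfies $z\leq3/4$ and $z\leq2t^{1/4}$. Hence $z^4\leq t^{1/4}$. By \eqref{eq:mcp}, $(1+tL)^{N_1}=z^{N_1}\mu(B)\leq t^{n+p}\mu(B)\leq\mu(M)$.
\end{proof}

\paragraph{Mid sets in $\ell^\infty_k$}
We now show that mid sets in $\ell^\infty_k$ are uniformly larger than the classical inequality predicts. We perturb Knothe's proof \cite{Kn}, after coupling a few coordinates independently to make room in the others.

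\begin{pro}\label{pro:gain}
For every $\Gamma>0$ there exists $k$ such that, for all compact sets $A,B\subset\ell^\infty_k$ and all $t$,
\[
|\M^t(A,B)|\geq e^{\Gamma\tau}|A|^{1-t}|B|^t .
\]
\end{pro}
\begin{proof}
We take $k\geq127+4096(2\Gamma+381)$ and put $M=\M^t(A,B)$. We may assume that $t\leq1/2$ and, by approximation from outside, that $A$ and $B$ are finite unions of cubes of a grid.

We denote the differential entropy by $\ent$. Recall that the Knothe map $T$ between two densities that are constant on the cubes is triangular and piecewise affine. Its component $T_i$ increases with $x_i$. The derivatives $q_i=\partial_iT_i$ are positive, and $\sum_i\EE\log q_i$ is the entropy of the target minus that of the source.

Let $X$ and $Y$ be independent and uniform in $A$ and $B$. Choose at random a set $J$ of $127$ indices and an index $i\notin J$. Among $128$ numbers at most one is strictly larger than all the others, so the event $|X_i-Y_i|>\max_{l\in J}|X_l-Y_l|$ has probability at most $1/128$. We fix a set $J$ for which this bound holds on average over $i\notin J$. We write $x=(x',x'')$, where $x'$ gathers the coordinates in $J$, and denote slices by $A_{x'}$, $B_{y'}$, $M_{z'}$.

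Given $(x',y')$, put $d=\|x'-y'\|_\infty$. Call $i\notin J$ \emph{good} if $|X_i-Y_i|>d$ has probability less than $1/64$, conditionally on $(X',Y')=(x',y')$. Let $g(x',y')$ be the number of good indices. By Markov's inequality, $\EE\,g(X',Y')\geq(k-127)/2$. We claim that, for $z'=(1-t)x'+ty'$,
\begin{equation}\label{eq:slice}
\log|M_{z'}|\geq(1-t)\log|A_{x'}|+t\log|B_{y'}|+t\,g(x',y')/2048 .
\end{equation}

To prove this we work conditionally on $(x',y')$. Let $T$ be the Knothe map between the uniform laws on $A_{x'}$ and $B_{y'}$. For a good $i$, let $U=[c,c']$ and $U'$ be the intervals between the quantiles of order $1/8$ and $7/8$ of $X_i$ and of $Y_i$ respectively. By independence and goodness, $|x-y|\leq d$ on $U\times U'$. It follows that
\begin{equation}\label{eq:room}
d-|x-y|\geq\min(x-c,c'-x)\qquad\text{on }U\times U'.
\end{equation}
The event $\{X_i\in U,\ T_i(X'')\in U'\}$ has probability at least $1/2$. For one of the two halves of $U$, it occurs with $X_i$ in this half with probability at least $1/4$. If this is the left half, we put
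\[
\psi_i(x,y)=\min\big\{(x-c)_+,\ (c'-c)/2,\ (d-|x-y|)_+\big\}.
\]
If it is the right half, we replace $x-c$ by $c'-x$ and change the sign of $\psi_i$. If $i$ is not good we put $\psi_i=0$.

With $\kappa=1/128$, define $\Phi$ on $A_{x'}$ by
\[
\Phi_i(x'')=(1-t)x_i+tT_i(x'')+t\kappa\,\psi_i(x_i,T_i(x'')).
\]
The distance $\bar d$ from $(x',x'')$ to $(y',T(x''))$ is at least $d$, so that $|\psi_i|\leq\bar d-|x_i-T_i|$. This gives $|\Phi_i-x_i|\leq t\bar d$ and $|\Phi_i-T_i|\leq(1-t)\bar d$. Hence $\Phi$ takes its values in $M_{z'}$. Since $\psi_i$ is $1$-Lipschitz in each variable, $\Phi_i$ increases strictly with $x_i$. So $\Phi$ is triangular, piecewise affine and injective. A change of variables and Jensen's inequality give
\[
\log|M_{z'}|\geq(1-t)\log|A_{x'}|+t\log|B_{y'}|+\sum_{i\notin J}\EE\,\Lambda_i,\qquad\Lambda_i=\log\partial_i\Phi_i-t\log q_i .
\]
Almost everywhere, the derivative of $\psi_i(x_i,T_i)$ with respect to $x_i$ is $0$, $1$ or $\pm(q_i-1)$. We use the concavity of the logarithm in each case.
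\begin{itemize}
\item If it is $0$, then $\Lambda_i\geq0$.
\item If it is $1$, then $\Lambda_i\geq(1-t)\log(1+t\kappa/(1-t))\geq t\kappa/2$.
\item Otherwise $\partial_i\Phi_i=1-t'+t'q_i$ with $t'=t(1\pm\kappa)$, and
\[
\Lambda_i\geq-(1-t)\log\frac{1-t}{1-t'}-t\log\frac t{t'}\geq-\frac{(t-t')^2}{t'(1-t')}\geq-8t\kappa^2 .
\]
\end{itemize}
For a good $i$, \eqref{eq:room} shows that the derivative is $1$ with probability at least $1/4$. Hence $\EE\,\Lambda_i\geq t(\kappa/8-8\kappa^2)=t/2048$. For the other indices $\Lambda_i\geq0$. This proves \eqref{eq:slice}.

Now couple $X'$ and $Y'$ either independently or by their Knothe map, and let $Z'=(1-t)X'+tY'$. Jensen's inequality gives $\log|M|\geq\ent(Z')+\EE\log|M_{Z'}|$. Moreover $\log|A|=\ent(X')+\EE\log|A_{X'}|$, and likewise for $B$. With $\Delta=\ent(Y')-\ent(X')$, \eqref{eq:slice} yields
\[
\log\frac{|M|}{|A|^{1-t}|B|^t}\geq\ent(Z')-\ent(X')-t\Delta+\frac{t\,\EE\,g(X',Y')}{2048}.
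\]
For the Knothe coupling, $\ent(Z')-\ent(X')-t\Delta=\sum_{i\in J}\EE\,\varphi(\log q_i)$. By Lemma \ref{lem:phi} this is at least $\tau(\Delta-127)$, which is enough if $\Delta\geq\Gamma+127$. Otherwise we use the independent coupling. Then $\ent(Z')\geq\ent((1-t)X')\geq\ent(X')-254t$, and the right-hand side is at least
\[
t\big((k-127)/4096-381-\Gamma\big)\geq\Gamma\tau.\qedhere
\]
\end{proof}

\paragraph{Construction of the normed space}
Let $N_1$ and $C_1$ be given by Corollary \ref{cor:loss}, and let $k$ be given by Proposition \ref{pro:gain} for $\Gamma=C_1+1$. We set
\[
E=V^j\oplus_1\ell^\infty_k,\qquad N_2=N_1+k,\qquad\Delta_0=N_2+C_1+1,\qquad N=\Delta_0^2 .
\]
We use the classical Brunn--Minkowski, Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities in Euclidean space, for which we refer to \cite{Ga}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove $\BM(0,N)$ on $I\times_1E=\Sigma\times_1\ell^\infty_k$, where $(\Sigma,\mu)$ is a strip. Let $A,B$ be compact sets of positive measure and $M=\M^t(A,B)$. For $x\in\ell^\infty_k$, let $f_0(x)$, $f_1(x)$ and $f_t(x)$ be the $\mu$-measures of the slices of $A$, $B$ and $M$ over $x$. These functions are upper semicontinuous with compact support. We denote their integrals by $m_0$, $m_1$ and $m_t$.

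A pair of mid points of ratio $t$ is a mid point of ratio $t$ in the product. So Corollary \ref{cor:loss} gives, whenever $z\in\M^t(\{x\},\{y\})$ and $f_0(x)f_1(y)>0$,
\[
e^{C_1\tau}f_t(z)\geq\mean_{N_1}(f_0(x),f_1(y))\geq f_0(x)^{1-t}f_1(y)^t .
\]
The first inequality, for $z=(1-t)x+ty$, is the hypothesis of the Borell--Brascamp--Lieb inequality in $\R^k$. Hence
\begin{equation}\label{eq:first}
m_t\geq e^{-C_1\tau}\,\mean_{N_2}(m_0,m_1).
\end{equation}
By the second inequality, $\{e^{C_1\tau}f_t\geq e^{(1-t)u+tv}\}$ contains the mid set from $\{f_0\geq e^u\}$ to $\{f_1\geq e^v\}$ for all real $u,v$. We apply Proposition \ref{pro:gain} to these compact sets. Then we apply the Pr\'ekopa--Leindler inequality on $\R$ to $u\mapsto e^u|\{f_0\geq e^u\}|$, whose integral is $m_0$, and to its two analogues. Since $\Gamma=C_1+1$, we obtain
\begin{equation}\label{eq:second}
m_t\geq e^{\tau}\,m_0^{1-t}m_1^t .
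\end{equation}

Put $\Delta=\log(m_1/m_0)$. If $|\Delta|\leq\Delta_0$, Lemma \ref{lem:phi} gives $N\varphi(\Delta/N)\leq\tau$. Then \eqref{eq:second} and \eqref{eq:mean} yield $m_t\geq\mean_N(m_0,m_1)$. For the other case, consider $N_2\varphi(\Delta/N_2)-N\varphi(\Delta/N)$ as a function of $\Delta$. By the convexity of $\varphi$, it is non-decreasing for $\Delta>0$ and non-increasing for $\Delta<0$. At $\pm\Delta_0$ it is at least $\tau(\Delta_0-N_2)-\tau=C_1\tau$. So for $|\Delta|\geq\Delta_0$ the same conclusion follows from \eqref{eq:first}.

Now let $(X,\d,\mu)$ be as in the theorem, and let $\bar\mu$ be the measure of $X\times_1E$. Let $A,B$ be compact sets of positive measure, let $M$ be their mid set, and put $\mean=\mean_N(\bar\mu(A),\bar\mu(B))$. For $z\in X$ we denote the slices by $A_z,B_z,M_z\subset E$, and we set
\[
\theta_0(z)=|A_z|/\bar\mu(A),\qquad\theta_1(z)=|B_z|/\bar\mu(B).
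\]
We apply Proposition \ref{pro:needles} to $\theta_0-\theta_1$. For almost every $\gamma$, the product of the needle with $E$ is an isometrically embedded space of the kind just treated, and $\int\theta_0\,\dd\mu_\gamma=\int\theta_1\,\dd\mu_\gamma$. By homogeneity of the mean,
\[
\int|M_z|\,\dd\mu_\gamma(z)\geq\mean\int\theta_0\,\dd\mu_\gamma .
\]
For almost every $z\notin\mathcal T$ we have $\theta_0(z)=\theta_1(z)$. Since $M_z\supset(1-t)A_z+tB_z$ and $N\geq\dim E$, the classical inequality gives $|M_z|\geq\mean\,\theta_0(z)$. Adding the two contributions, we find $\bar\mu(M)\geq\mean\int\theta_0\,\dd\mu=\mean$.
\end{proof}

\section{Brunn--Minkowski inequalities, curvature and rectifiability}\label{sec:conseq}

We recall Theorem 1.1 of \cite{Ju21}. Let $X$ be a complete strictly subRiemannian structure of dimension at least three with a smooth positive measure $\mu$. Let $\N\geq\dim X+2$ be its minimal geodesic dimension. For every $\eps>0$ there are a ratio $t\in\,]0,1[$ and Borel sets $A,B$ of finite positive measure, with $A\cup B$ of arbitrarily small diameter, such that
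\begin{equation}\label{eq:Ju}
\Big|\frac{\mu(A)}{\mu(B)}-1\Big|\leq\eps,\qquad\mu(\M^t(A,B))\leq(1+\eps)\,2^{\dim X-\N}\mu(B).
\end{equation}
By inner regularity the sets can be taken compact.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $E$ be given by Theorem \ref{thm:main} for $N_0=5$. Then $\mathbb H\times_1E$ satisfies $\BM(0,N)$. Its Hausdorff dimension $d=4+\dim E$ is larger than the dimension of its first layer. By \cite{Ma}, it is purely $d$-unrectifiable: Lipschitz images of subsets of $\R^d$ have zero Haar measure.

Since $\CD(K,N')$ implies $\CD(K,\infty)$, it remains to exclude the latter. Take $A,B\subset\mathbb H$ as in \eqref{eq:Ju} and a closed ball $U\subset E$. The optimal quadratic cost between the uniform measures on $A\times U$ and $B\times U$ equals the one between their projections to $\mathbb H$. An optimal plan therefore does not move the component in $E$. So every Wasserstein geodesic is concentrated at time $t$ on $\M^t(A,B)\times U$. By Jensen's inequality, the $K$-convexity of the entropy along one of these geodesics would give
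\[
\mu(\M^t(A,B))\geq e^{-|K|\,\mathrm{diam}(A\cup B)^2/8}\,\mu(A)^{1-t}\mu(B)^t .
\]
This contradicts \eqref{eq:Ju} when $\eps$ and the diameter are small.
\end{proof}

The next statement shows that a contraction hypothesis is needed in Theorem \ref{thm:main}. It also shows that the exponent in \eqref{eq:Ju} bounds the dimension of $E$ from below.

\begin{pro}\label{pro:nec}
Assume that $X\times_1E$ satisfies $\BM(0,N)$ for some finite dimensional normed space $E$. Then $\mu(\M^t(\{a\},B))\geq t^N\mu(B)$ for every $a\in X$ and every compact $B\subset X$. If $X$ is a subRiemannian structure as above, then $\dim E\geq\N-\dim X$.
\end{pro}
\begin{proof}
Let $U\subset E$ be the closed ball of center $0$ and radius $\eta$. For compact $A,B\subset X$, let $M_\eta$ be the set of $z$ such that $\d(a,z)\leq t\d(a,b)+2\eta$ and $\d(z,b)\leq(1-t)\d(a,b)+2\eta$ for some $(a,b)\in A\times B$. These compact sets decrease to $\M^t(A,B)$ as $\eta$ goes to zero.

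The component in $E$ of a mid point lies in the metric interval between the components of the two ends. Thus the mid set from $A\times\{0\}$ to $B\times U$ is contained in $M_\eta\times U$. With $A=\{a\}$ this gives the first statement. Likewise the mid set from $A\times U$ to $B\times U$ is contained in $M_\eta\times2U$. Hence $2^{\dim E}\mu(\M^t(A,B))\geq\min(\mu(A),\mu(B))$, and we conclude with \eqref{eq:Ju}.
\end{proof}

Corollary \ref{cor:main} shows that $\CD(K,N)$ cannot be replaced by $\BM(K,N)$ in the main theorem of \cite{MR26}. The same is true of the rectifiability theorem for spaces with unique tangents \cite[Theorem 1.2]{MR26}, which builds on \cite{MMR}. Indeed our group is Ahlfors regular and is its own unique tangent at every point. There is no conflict with Li's rectifiability theorem for non-collapsed $\MCP(K,N)$ spaces \cite{Li}, because our $N$ is larger than the Hausdorff dimension. The proof in \cite{MR26} passes the curvature-dimension condition to quotients by central subgroups. Since $\mathbb H$ is such a quotient of $\mathbb H\times_1E$, the Brunn--Minkowski inequality does not pass to these quotients.

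Among positive results, the closest to ours is due to Milman \cite{Mil}. He showed that ideal subRiemannian manifolds with the measure contraction property satisfy curvature-dimension and Brunn--Minkowski inequalities up to a multiplicative constant, and he studied them by localization. Our use of needles follows his. Theorem \ref{thm:main} removes the constant at the price of a normed factor. The abundance of geodesics for the $\ell^\infty$ norm was exploited earlier by Rajala \cite{Ra} and Magnabosco \cite{Mag} to build examples for the curvature-dimension condition.

Finally, Magnabosco, Portinale and Rossi proved that $\BM(K,N)$ implies $\CD(K,N)$ on weighted Riemannian manifolds \cite{MPR1}. They also proved that a strong form of the inequality is equivalent to $\CD(K,N)$ on essentially non-branching spaces \cite{MPR2}. By Corollary \ref{cor:main}, the ordinary inequality implies no curvature-dimension condition, whatever the parameters, even on a homogeneous and self-similar space. Our spaces branch heavily, however. The present proof says nothing on the ordinary inequality for essentially non-branching spaces, nor on Carnot groups whose norm is strictly convex without being smooth.

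\end{document}
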